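\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{eucal}
\usepackage[all]{xy}
\usepackage{enumerate}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Pic}{\mathbf{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\Scr}[1]{\mathscr{#1}}
\newcommand{\ot}{\otimes}
\newcommand{\oz}{\otimes_{\Z}}

\begin{document}

\title{A short proof of the seven terms exact sequence for\\
generalized crossed products over rings with local units}
\author{Claude}
\date{Autonomous unpublished manuscript}
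\maketitle

\begin{abstract}
El Kaoutit and G\'omez-Torrecillas attached an exact sequence of
Chase--Harrison--Rosenberg type to an extension $R\subseteq S$ of rings with
the same local units and a homomorphism from a group $G$ to the group of
invertible $R$-sub-bimodules of $S$. We give a short self-contained proof of
their theorem, with the same groups and the same maps. We drop associativity
from the definition of a generalized crossed product. The isomorphism classes
of the resulting objects carry a transitive family of commuting operators. This
makes them an abelian group, and turns twisting by cochains and conjugation by
bimodules into homomorphisms. Apart from its initial segment, the sequence is
then the homology sequence of one short exact sequence of complexes.
\end{abstract}

\section*{Introduction}

Chase, Harrison and Rosenberg \cite{CHR} linked the Picard groups, the relative
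Brauer group and the Galois cohomology of a finite Galois extension of
commutative rings by an exact sequence with seven terms. Kanzaki \cite{Kan}
replaced their spectral sequence argument by a construction with generalized
crossed products, and Miyashita \cite[Theorem 2.12]{Miy} carried that
construction over to noncommutative unital rings and arbitrary groups.
El Kaoutit and G\'omez-Torrecillas \cite[Theorem 4.12]{EG2}, building on
\cite{EG1}, obtained the version for rings with local units:
\begin{multline}\label{eq:seven}
1\to H^1(G,\U)\xrightarrow{\Scr{S}_1}\Scr{P}_{\Z}(\Delta/R)^{G}
\xrightarrow{\Scr{S}_2}\Pic_{\Z}(R)^{G}\xrightarrow{\Scr{S}_3}H^2(G,\U)\\
\xrightarrow{\Scr{S}_4}\Scr{B}(\Theta/R)
\xrightarrow{\Scr{S}_5}\overline{H}^1(G,\Pic_0(R))
\xrightarrow{\Scr{S}_6}H^3(G,\U).
\end{multline}
Here $\U$ is the group of bimodule automorphisms of $R$; the other terms are
defined below. For unital rings, Dokuchaev and Rocha \cite{DR} extended
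Miyashita's sequence to partial representations. More recently, Antony and
Ginosar \cite{AG} used actions of a Morita monoidal groupoid to obtain a
related sequence of monoids, with different terms, for any action of $G$ on a
commutative ring.

In \cite{EG2}, as in \cite{DR}, the group of crossed products is built from a
twist map on tensor products of bimodules. The group axioms and the
multiplicativity of the arrows then have to be checked against this twist, and
exactness is proved one term at a time. In \cite{EG2} the cocycle identities
also involve iterated decompositions of local units.

The proof of \eqref{eq:seven} given here avoids these verifications by two
devices. First, we admit non-associative crossed products. Every $2$-cochain
then defines an object, every $1$-cocycle in $\Pic_0(R)$ lifts to an object,
and exactness comes from the single diagram \eqref{eq:diagram}. Second, we
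obtain the group law from operators
$\Gamma\mapsto\Hom(A,B)\oz\Gamma$, which visibly commute and act transitively.
Such a family is an abelian group and is its own centralizer, so any group
action commuting with it gives a homomorphism. No result of \cite{EG1,EG2} is
used. Beyond the basic properties of tensor products and cochains, we need only
the homology sequence of a short exact sequence of complexes.

Several ingredients are well known. Lemma \ref{lem:dade} goes back to Dade
\cite{Dade} and Lemma \ref{lem:hirata} to Hirata \cite{Hir}. Lemma
\ref{lem:unit} is Saavedra's treatment of units \cite{Saa}, and Lemma
\ref{lem:regular} is the classical fact about transitive abelian permutation
groups. The passage to the centre of $R$ is already present in \cite{Miy}, and
componentwise products of graded rings appear in \cite{Kan,Gin}. The roles of
$H^2$ and $H^3$ in classifying strongly graded rings are described by Cegarra
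and Garz\'on \cite{CG} and by Ginosar \cite{Gin}. Graded algebras that are
associative up to a $3$-cocycle are the quasialgebras of \cite{AM}, and graded
Picard groups are studied in \cite{BR}. Hattori \cite{Hat}, Takeuchi \cite{Tak}
and Ulbrich \cite{Ulb} treated the commutative sequence by means of long exact
sequences, using mapping cones or Picard categories. Our contribution is the
combination of the two devices above into a direct proof of
\eqref{eq:seven}.

Section \ref{sec:1} contains two lemmas on bimodules. Non-associative crossed
products, which we call systems, are introduced in Section \ref{sec:2}, and
their group is constructed in Section \ref{sec:3}. Section \ref{sec:4} treats
the first three terms of \eqref{eq:seven} and ends with the main result,
Theorem \ref{thm:main}.

\medskip
\noindent\textbf{Conventions and standing data.}
\smallskip

We fix an associative ring $R$ with a set $\mathsf{E}$ of local units: the
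elements of $\mathsf{E}$ are idempotents, not assumed to commute, and each
finite subset of $R$ lies in $eRe$ for some $e\in\mathsf{E}$. Unless another
ring is named, a bimodule is an $R$-bimodule $M$ with $RM=M=MR$, and $\ot$,
$\Hom$ and $\End$ refer to such bimodules. We identify $R\ot M=M=M\ot R$. A
bimodule $X$ is invertible if $X\ot X^{-1}\cong R\cong X^{-1}\ot X$ for some
bimodule $X^{-1}$. The classes of invertible bimodules form the group $\Pic(R)$.

We also fix a group $G$, an extension $R\subseteq S$ with the same local units,
and a homomorphism from $G$ to the group of invertible $R$-sub-bimodules of
$S$. This means sub-bimodules $\Theta_x\subseteq S$ with $\Theta_1=R$ and
$\Theta_x\Theta_y=\Theta_{xy}$. Their external direct sum
$\Delta=\bigoplus_{x\in G}\Theta_x$ is a graded ring with local units
$\mathsf{E}$.

\section{Invertible bimodules and similarity.}\label{sec:1}

\begin{lemma}\label{lem:dade}
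Let $M$ be a unital left $R$-submodule of a left module over $S$ or $\Delta$.
Then multiplication $\Theta_x\ot M\to\Theta_xM$ is bijective. The same holds on
the right.
\end{lemma}
\begin{proof}
Let $k=\sum_i\theta_i\ot m_i$ be in the kernel. For $\theta\in\Theta_x$ and
$\theta'\in\Theta_{x^{-1}}$ we have $\theta'\theta_i\in R$, so
$\theta\theta'k=\theta\ot\theta'\sum_i\theta_im_i=0$. Thus $Rk=0$. Since $k$ is
fixed by a local unit, $k=0$.
\end{proof}

In particular $\Theta_x\ot\Theta_y\cong\Theta_{xy}$, so each $\Theta_x$ is
invertible. We let $x\in G$ act on $\Pic(R)$ by conjugation with $[\Theta_x]$.

Put $\Z=\End(R)$, and let $\U$ be its group of units. The ring $\Z$ is
commutative, since $zz'(rs)=z(r)z'(s)=z'z(rs)$. It acts on both sides of every
bimodule, by $z(rm)=z(r)m$ and $(mr)z=mz(r)$. Bimodule maps respect these
actions, and $mz\ot n=m\ot zn$.

If $X$ is invertible, then $-\ot X$ and $X\ot-$ are equivalences, so each of
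the two actions identifies $\Z$ with $\End(X)$. Therefore \emph{two
isomorphisms between the same invertible bimodules differ by a unique element
of $\U$}. Moreover, there is a unique automorphism $\alpha_X$ of $\Z$ with
$\xi z=\alpha_X(z)\xi$ for $\xi\in X$, and $\alpha_{X\ot Y}=\alpha_X\alpha_Y$.
We set
\[
\Pic_{\Z}(R)=\Ker\alpha,\qquad \Pic_{\Z}(R)^G=\Pic_{\Z}(R)\cap\Pic(R)^G,
\qquad {}^xz=\alpha_{\Theta_x}(z).
\]
The last formula makes $\U$ a $G$-module. We write $C^n$, $Z^n$, $B^n$ for its
groups of cochains (not necessarily normalized), cocycles and coboundaries, and
$d$ for the differential.

Write $Y\mid X$ if $Y$ is isomorphic to a direct summand of a finite direct sum
of copies of $X$, and $X\sim Y$ if $Y\mid X$ and $X\mid Y$. Both relations are
preserved by tensoring. Hence $\Pic_0(R)=\{[X]\in\Pic(R):X\sim R\}$ is a normal
subgroup, and its cosets are the similarity classes. Clearly
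\begin{equation}\label{eq:rule}
mz={}^xz\,m\qquad\text{for } z\in\Z,\ m\in M,\ M\mid\Theta_x .
\end{equation}
We shall say \emph{by additivity} when using the following fact: a natural
transformation of additive functors that is bijective at $X$ is bijective at
every $Y\mid X$.

For a $\Z$-module $J$ and a bimodule $M$, we form $J\oz M$ with the left action
of $\Z$ on $M$, and let $R$ act on the factor $M$.

\begin{lemma}\label{lem:hirata}
Let $A\sim B$ be invertible bimodules and $J=\Hom(A,B)$. Then evaluation
$J\oz A\to B$ is an isomorphism, and $J\oz M\cong B\ot A^{-1}\ot M$ for every
bimodule $M$. The group $\Pic_0(R)$ is abelian.
\end{lemma}
\begin{proof}
Evaluation $\Hom(A,Y)\oz A\to Y$ is bijective for $Y=A$, hence for $Y=B$ by
additivity. Tensoring on the right with $A^{-1}\ot M$ gives the second claim.
Taking $A=R$, we can write any two members of $\Pic_0(R)$ as $J\oz R$ and
$J'\oz R$. Their product $J\oz J'\oz R$ is symmetric in $J$ and $J'$.
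\end{proof}

\section{Crossed products without associativity.}\label{sec:2}

\begin{definition}
A \emph{system} is a family $\Gamma=(\Gamma_x)_{x\in G}$ of invertible
bimodules with $\Gamma_x\sim\Theta_x$, together with isomorphisms
$\Gamma_x\ot\Gamma_y\to\Gamma_{xy}$, written
$\gamma\ot\gamma'\mapsto\gamma\gamma'$. No axiom is imposed on these products.
An isomorphism of systems is a family of bimodule isomorphisms preserving them.
We denote by $\Scr{Q}$ the set of isomorphism classes of systems, and by
$\Scr{C}(\Theta/R)$ the subset of classes of associative systems.
\end{definition}

The family $\Theta$ is an associative system. A generalized crossed product in
the sense of \cite{EG2} is also required to have a unit map $\iota$, preserved
by isomorphisms. The next lemma shows that this is automatic, so our set
$\Scr{C}(\Theta/R)$ is the one defined there.

\begin{lemma}\label{lem:unit}
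An associative system $\Gamma$ has a unique isomorphism $\iota:R\to\Gamma_1$
such that $\iota(r)\gamma=r\gamma$ and $\gamma\iota(r)=\gamma r$ for all
$r\in R$, $x\in G$ and $\gamma\in\Gamma_x$.
\end{lemma}
\begin{proof}
As $-\ot\Gamma_1$ is an equivalence, exactly one isomorphism $\iota$ satisfies
the first identity for $\gamma\in\Gamma_1$. It satisfies the second there too,
since $\iota(s)\iota(r)=s\iota(r)=\iota(s)r$. By associativity both identities
extend to $\Gamma_x=\Gamma_1\Gamma_x=\Gamma_x\Gamma_1$.
\end{proof}

In any system the two bracketings are isomorphisms
$\Gamma_x\ot\Gamma_y\ot\Gamma_v\to\Gamma_{xyv}$. So there is a unique
$a_\Gamma\in C^3$, the \emph{associator}, with
\[
(\gamma\gamma')\gamma''=a_\Gamma(x,y,v)\,\gamma(\gamma'\gamma'').
\]
It depends only on $[\Gamma]$. For $\sigma\in C^2$, the \emph{twist}
$\Gamma^\sigma$ has the same components as $\Gamma$ and the product
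$\gamma*\gamma'=\sigma(x,y)\gamma\gamma'$. Twisting is an action of $C^2$ on
$\Scr{Q}$.

\begin{lemma}\label{lem:cocycle}
\begin{enumerate}[(i)]
\item $a_\Gamma\in Z^3$ for every system $\Gamma$, and
$a_{\Theta^\sigma}=(d\sigma)^{-1}$.
\item The isomorphisms $\Theta^\sigma\to\Theta$ are the maps
$\theta\mapsto\lambda_x\theta$ $(\theta\in\Theta_x)$ with $\lambda\in C^1$ and
$d\lambda=\sigma$. In particular the automorphism group of the system $\Theta$
is $Z^1$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:rule}, products in a system satisfy
\begin{equation}\label{eq:scalars}
(z\gamma)\gamma'=z(\gamma\gamma'),\qquad
\gamma(z\gamma')={}^xz\,(\gamma\gamma')\qquad(z\in\Z,\ \gamma\in\Gamma_x).
\end{equation}
Moving from $((\gamma_1\gamma_2)\gamma_3)\gamma_4$ to
$\gamma_1(\gamma_2(\gamma_3\gamma_4))$ along the two sides of the pentagon
gives
\[
a_\Gamma(xy,v,w)\,a_\Gamma(x,y,vw)
=a_\Gamma(x,y,v)\,a_\Gamma(x,yv,w)\,{}^xa_\Gamma(y,v,w),
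\]
which is the cocycle identity. In $\Theta^\sigma$ the two bracketings are
$\sigma(x,y)\sigma(xy,v)$ and ${}^x\sigma(y,v)\sigma(x,yv)$ times the product
of $\Theta$. This proves (i). Every automorphism of the bimodule $\Theta_x$ is
multiplication by some $\lambda_x\in\U$. Such a family carries $*$ to the
product of $\Theta$ exactly when
$\lambda_{xy}\sigma(x,y)=\lambda_x\,{}^x\lambda_y$. This proves (ii).
\end{proof}

A second group acts on $\Scr{Q}$, namely
\[
\Pic_{\Z}(R)^{(G)}=\{[P]\in\Pic_{\Z}(R):
P\ot\Theta_x\ot P^{-1}\sim\Theta_x\text{ for all }x\}\ \supseteq\ \Pic_{\Z}(R)^G .
\]
Given $[P]$ in this group, choose a bimodule $Q$ and an isomorphism
$\varepsilon:Q\ot P\to R$. The \emph{conjugate} ${}^P\Gamma$ is the system with
components $P\ot\Gamma_x\ot Q$ and product
\[
(p\ot\gamma\ot q)(p'\ot\gamma'\ot q')
=p\ot\bigl(\gamma\,\varepsilon(q\ot p')\bigr)\gamma'\ot q'.
\]
Since $-\ot P$ is an equivalence, the pair $(Q,\varepsilon)$ is unique up to
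isomorphism. So $[{}^P\Gamma]$ depends only on $[P]$ and $[\Gamma]$. Using the
pair $(Q'\ot Q,\ \varepsilon'\circ(1\ot\varepsilon\ot1))$ for $P\ot P'$, we get
${}^{P\ot P'}\Gamma={}^P({}^{P'}\Gamma)$. Also ${}^R\Gamma=\Gamma$, so
conjugation is an action. The formula for the product shows that ${}^P\Theta$
is associative.

\section{The abelian group of systems.}\label{sec:3}

\begin{lemma}\label{lem:regular}
Let $T$ be a set of pairwise commuting self-maps of a nonempty set $\Omega$.
Suppose that any point can be sent to any other by a member of $T$. Then $T$ is
an abelian group acting simply transitively on $\Omega$, and it contains every
self-map that commutes with all its members.
\end{lemma}
\begin{proof}
Fix $o\in\Omega$, and let $T'\supseteq T$ be the monoid of self-maps commuting
with $T$. A map $s\in T'$ is determined by $s(o)$, because $s(t(o))=t(s(o))$
for $t\in T$. The members of $T$ already take every possible value at $o$.
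Hence $T=T'$, and evaluation at $o$ is a bijection $T\to\Omega$. Given $t\in T$,
choose $t'\in T$ with $t'(t(o))=o$; then $t't$ is the identity.
\end{proof}

We now construct such a family on $\Scr{Q}$. Let $A$ and $B$ be systems, and
put $J_x=\Hom(A_x,B_x)$. For $f\in J_x$ and $g\in J_y$ define $fg\in J_{xy}$ by
\[
(fg)(\xi\eta)=f(\xi)\,g(\eta)\qquad(\xi\in A_x,\ \eta\in A_y).
\]
This product obeys the rules \eqref{eq:scalars}, because that of $B$ does. So
for every system $\Gamma$ the formulas
\begin{equation}\label{eq:translate}
(J\Gamma)_x=J_x\oz\Gamma_x,\qquad
(f\ot\gamma)(g\ot\gamma')=fg\ot\gamma\gamma'
\end{equation}
define bimodule maps $(J\Gamma)_x\ot(J\Gamma)_y\to(J\Gamma)_{xy}$.

\begin{proposition}\label{prop:group}
Each $J\Gamma$ is a system. The set $\Scr{Q}$ is an abelian group with neutral
element $[\Theta]$ and product
\[
[\Omega][\Gamma]=[J\Gamma],\qquad\text{where } J_x=\Hom(\Theta_x,\Omega_x).
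\]
The following maps are homomorphisms:
\[
C^2\to\Scr{Q},\quad\sigma\mapsto[\Theta^\sigma];\qquad\qquad
\Scr{L}:\Pic_{\Z}(R)^{(G)}\to\Scr{Q},\quad[P]\mapsto[{}^P\Theta].
\]
\end{proposition}
\begin{proof}
Let $J$ come from any pair $A,B$. By Lemma \ref{lem:hirata}, the bimodule
$(J\Gamma)_x\cong B_x\ot A_x^{-1}\ot\Gamma_x$ is invertible and similar to
$\Theta_x$. For $M\mid A_x$ and $N\mid A_y$, rule \eqref{eq:rule} gives a
natural map
\[
(J_x\oz M)\ot(J_y\oz N)\to J_{xy}\oz(M\ot N),\qquad
(f\ot m)\ot(g\ot n)\mapsto fg\ot(m\ot n).
\]
At $(A_x,A_y)$, evaluation identifies it with the product
$B_x\ot B_y\to B_{xy}$. By additivity it is therefore bijective at
$(\Gamma_x,\Gamma_y)$. So the products \eqref{eq:translate} are bijective, and
$J\Gamma$ is a system.

Let $T$ be the set of all the maps $[\Gamma]\mapsto[J\Gamma]$, as $A$ and $B$
vary. Evaluation is an isomorphism of systems $JA\cong B$, so $T$ is
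transitive. Its members commute, because the flip
$f\ot f'\ot\gamma\mapsto f'\ot f\ot\gamma$ is an isomorphism of systems
$J(J'\Gamma)\cong J'(J\Gamma)$. By Lemma \ref{lem:regular}, $T$ is an abelian
group and $t\mapsto t[\Theta]$ is a bijection $T\to\Scr{Q}$. Transporting the
group structure gives the stated product.

Twisting commutes with $T$, since $J(\Gamma^\sigma)=(J\Gamma)^\sigma$. So does
conjugation: as $pz=zp$ for $p\in P$ and $z\in\Z$, the formula
\[
p\ot(f\ot\gamma)\ot q\ \longmapsto\ f\ot(p\ot\gamma\ot q)
\]
defines an isomorphism of systems ${}^P(J\Gamma)\cong J({}^P\Gamma)$. By Lemma
\ref{lem:regular}, both actions are homomorphisms into $T$. Evaluating at
$[\Theta]$ proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:row}
The associator is a homomorphism $a:\Scr{Q}\to Z^3$, with kernel
$\Scr{C}(\Theta/R)$. The formula $\zeta[\Gamma]_x=[\Gamma_x][\Theta_x]^{-1}$
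gives an exact sequence of groups
\[
1\to C^2/B^2\to\Scr{Q}\xrightarrow{\ \zeta\ }Z^1(G,\Pic_0(R))\to1 .
\]
\end{proposition}
\begin{proof}
Let $J_x=\Hom(\Theta_x,\Omega_x)$. Since $\Theta$ is associative, the definition
of the product in $J$ gives $(fg)h=a_\Omega(x,y,v)\,f(gh)$ for $f\in J_x$,
$g\in J_y$, $h\in J_v$. Hence $a_{J\Gamma}=a_\Omega a_\Gamma$ by
\eqref{eq:translate}. Also $a_\Gamma=1$ means that $\Gamma$ is associative.

A map $g:G\to\Pic_0(R)$ is a cocycle exactly when $x\mapsto g_x[\Theta_x]$ is
multiplicative, that is, exactly when some system has components in these
classes. So $\zeta$ maps onto $Z^1(G,\Pic_0(R))$. It is a homomorphism because
$[(J\Gamma)_x]=[\Omega_x][\Theta_x]^{-1}[\Gamma_x]$. Its kernel consists of the
classes of systems with components $\Theta_x$, and these systems are the twists
$\Theta^\sigma$. Finally, $[\Theta^\sigma]=[\Theta]$ if and only if
$\sigma\in B^2$, by Lemma \ref{lem:cocycle}(ii).
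\end{proof}

Thus $\Scr{C}(\Theta/R)$ is a subgroup of $\Scr{Q}$ containing $\Img\Scr{L}$.
The fifth and sixth terms of \eqref{eq:seven} are, by definition,
\[
\Scr{B}(\Theta/R)=\Scr{C}(\Theta/R)/\Img\Scr{L},\qquad
\overline{H}^1(G,\Pic_0(R))=Z^1(G,\Pic_0(R))/\Img(\zeta\Scr{L}).
\]

The last lemma of this section serves only to identify our group law with the
earlier one. In \cite[Section 3]{EG2}, the product of associative systems
$\Omega$ and $\Gamma$ has components
$W_x=\Omega_x\ot\Theta_{x^{-1}}\ot\Gamma_x$. To multiply $W_x$ by $W_y$, one
interchanges the middle factors $M=\Theta_{x^{-1}}\ot\Gamma_x$ and
$N=\Omega_y\ot\Theta_{y^{-1}}$, and then multiplies in $\Omega$, $\Theta$ and
$\Gamma$. The interchange $\mathsf{T}:M\ot N\to N\ot M$ is the flip of $\oz$
under the isomorphisms $M\cong\Hom(R,M)\oz R$ and $N\cong\Hom(R,N)\oz R$. It is
therefore natural in $M,N\mid R$, and is the identity when $M=N=R$.

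\begin{lemma}\label{lem:compare}
With this notation, $[W]=[\Omega][\Gamma]$.
\end{lemma}
\begin{proof}
Identify $\Theta_x\ot\Theta_{x^{-1}}\ot\Theta_x$ with $\Theta_x$. The
isomorphism $\Hom(\Theta_x,\Omega_x)\oz\Gamma_x\to W_x$ of Lemma
\ref{lem:hirata} sends $f\ot g(\theta)$ to $(f\ot1\ot g)(\theta)$, for
$g\in\Hom(\Theta_x,\Gamma_x)$ and $\theta\in\Theta_x$. Such elements span its
domain. When $\Omega=\Gamma=\Theta$, the product of $W$ is that of $\Theta$,
since $\mathsf{T}$ is the identity on $R\ot R$. By naturality of $\mathsf{T}$,
in general
\[
(f\ot1\ot g)(\theta)\cdot(f'\ot1\ot g')(\theta')=(ff'\ot1\ot gg')(\theta\theta').
\]
The right side is the image of $ff'\ot g(\theta)g'(\theta')$, so the isomorphism
preserves products.
\end{proof}

\section{The seven terms exact sequence.}\label{sec:4}

\subsection{The first three terms.}

The elements of $\Scr{P}_{\Z}(\Delta/R)^G$ are the isomorphism classes of
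$R$-bimodule maps $\phi:P\to X$, with $[P]\in\Pic_{\Z}(R)$ and
$[X]\in\Pic(\Delta)$, such that one of the induced maps $P\ot\Delta\to X$,
$\Delta\ot P\to X$ is bijective and
\begin{equation}\label{eq:invariant}
\phi(P)\Theta_x=\Theta_x\phi(P)\qquad\text{for all }x\in G .
\end{equation}
The product of $\phi$ and $\phi'$ is the induced map
$P\ot P'\to X\ot_\Delta X'$.

Such a map makes $X=\bigoplus_x\phi(P)\Theta_x$ a graded $\Delta$-bimodule with
$X_1=\phi(P)\cong P$. Conversely, any unital graded $\Delta$-bimodule $X$
satisfies $X_x=\Theta_x\Theta_{x^{-1}}X_x\subseteq\Theta_xX_1\subseteq X_x$, and
likewise on the right. By Lemma \ref{lem:dade}, multiplication gives graded
isomorphisms
\begin{equation}\label{eq:graded}
\Delta\ot X_1\cong X\cong X_1\ot\Delta .
\end{equation}
In particular $(X\ot_\Delta X')_1\cong X_1\ot X'_1$. So the graded isomorphism
classes of unital graded $\Delta$-bimodules $X$ with $[X_1]\in\Pic_{\Z}(R)$ form
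a monoid $\Scr{M}$ under $\ot_\Delta$, and $\Scr{S}_2[X]=[X_1]$ is a
homomorphism. Through the inclusions $X_1\subseteq X$, the set
$\Scr{P}_{\Z}(\Delta/R)^G$ is identified with the submonoid on which $X$ is
invertible as a $\Delta$-bimodule.

By Lemma \ref{lem:cocycle}(ii), a cocycle $\lambda\in Z^1$ defines a graded
automorphism of $\Delta$. Let $\Delta_\lambda$ be $\Delta$ with its right action
twisted by this automorphism, and put $\Scr{S}_1[\lambda]=[\Delta_\lambda]$.

\begin{proposition}\label{prop:first}
The monoid $\Scr{M}$ is a group, equal to $\Scr{P}_{\Z}(\Delta/R)^G$, and there
is an exact sequence
\[
1\to H^1(G,\U)\xrightarrow{\Scr{S}_1}\Scr{P}_{\Z}(\Delta/R)^G
\xrightarrow{\Scr{S}_2}\Ker\Scr{L}\to1 .
\]
\end{proposition}
\begin{proof}
\emph{The image of $\Scr{S}_2$ on $\Scr{M}$.} Fix $[P]\in\Pic_{\Z}(R)$ and an
isomorphism $\varepsilon:Q\ot P\to R$. By \eqref{eq:graded}, a member of
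$\Scr{M}$ with $X_1\cong P$ is the right $\Delta$-module $P\ot\Delta$ with a
left action of the form
\[
\theta\cdot(p\ot\delta)=c_x(\theta\ot p)\,\delta\qquad(\theta\in\Theta_x),
\]
where the $c_x:\Theta_x\ot P\to P\ot\Theta_x$ are isomorphisms. Conversely, a
family of isomorphisms $c_x$ defines such an action if and only if
\begin{equation}\label{eq:action}
c_{xy}(\theta\theta'\ot p)=\theta\cdot c_y(\theta'\ot p)
\qquad(\theta\in\Theta_x,\ \theta'\in\Theta_y).
\end{equation}
Indeed, this is associativity of the action. For $x=y=1$ it makes the
automorphism $c_1$ of $P$ idempotent, hence the identity, so the action extends
that of $R$.

Since $-\ot P$ is an equivalence, the isomorphisms $c_x$ correspond bijectively
to the isomorphisms $h_x:\Theta_x\to P\ot\Theta_x\ot Q$, through
$c_x=(1\ot1\ot\varepsilon)\circ(h_x\ot1)$. Their existence forces
$[P]\in\Pic_{\Z}(R)^G$, so that ${}^P\Theta$ is defined. The two sides of
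\eqref{eq:action} are the images of $h_{xy}(\theta\theta')\ot p$ and
$h_x(\theta)h_y(\theta')\ot p$ under $1\ot1\ot\varepsilon$. Thus
\eqref{eq:action} says that $h$ is an isomorphism of systems
$\Theta\to{}^P\Theta$. Hence $\Scr{S}_2(\Scr{M})=\Ker\Scr{L}$.

\emph{The kernel.} For $P=Q=R$, the above shows that $X$ is $\Delta$ with its
left action twisted by an automorphism $h$ of $\Theta$. Then $h^{-1}$ is an
isomorphism from $X$ to $\Delta_\lambda$, where $\lambda$ is the cocycle of
$h^{-1}$. As $\Delta_\lambda\ot_\Delta\Delta_\mu\cong\Delta_{\lambda\mu}$, the
map $\lambda\mapsto[\Delta_\lambda]$ is a homomorphism from $Z^1$ onto the
kernel of $\Scr{S}_2$. A graded isomorphism $\Delta_\lambda\to\Delta$ is
determined by its component of degree $1$, so it has the form
$\delta\mapsto\delta u$ with $u\in\U$. Such a map is right $\Delta$-linear
exactly when $\lambda_x\,{}^xu=u$ for all $x$. So $[\Delta_\lambda]=[\Delta]$ if
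and only if $\lambda\in B^1$, and $\Scr{S}_1$ identifies $H^1(G,\U)$ with the
kernel.

\emph{Inverses} (compare \cite[Section 2]{AG}). Given $m\in\Scr{M}$, choose
$m'\in\Scr{M}$ with $\Scr{S}_2(m')=\Scr{S}_2(m)^{-1}$. Both $mm'$ and $m'm$ lie
in the kernel, which is a group, so $m$ is invertible. In particular all the
$\Delta$-bimodules occurring in $\Scr{M}$ are invertible.
\end{proof}

\begin{remark}
In \cite{EG2} the superscript $G$ on $\Scr{P}$ is first introduced for the fixed
points of an action, in which $x$ sends $\phi$ to the induced map
$\Theta_x\ot P\ot\Theta_{x^{-1}}\to X$. Lemma 4.1 there describes the subgroup
by \eqref{eq:invariant}, and the subsequent proofs work with that description.
It is \eqref{eq:invariant} that must be taken as the definition, since there can
be more fixed classes.

For example, let $R=\mathbb{C}$, let $G$ have order $3$, and let
$S=\Delta=\mathbb{C}[G]$ with $\Theta_x=\mathbb{C}x$. The six algebra
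automorphisms $f$ of $\Delta\cong\mathbb{C}^3$ give six non-isomorphic
inclusions $\mathbb{C}\to\Delta_f$. The element $x$ multiplies such an inclusion
by the central unit $xf(x)^{-1}$, so it fixes its class. But
$\Pic_{\Z}(\mathbb{C})=1$ and $H^1(G,\mathbb{C}^\times)$ has order $3$, so the
group of all fixed classes cannot be the second term of \eqref{eq:seven}.
\end{remark}

\subsection{The remaining terms and the main theorem.}

The last four maps are those of \cite{EG2}, which in our notation read as
follows:
\begin{itemize}
\item $\Scr{S}_3[P]=[\sigma]$, where ${}^P\Theta\cong\Theta^\sigma$;
\item $\Scr{S}_4[\sigma]$ is the class of $\Theta^\sigma$ in $\Scr{B}(\Theta/R)$;
\item $\Scr{S}_5$ is induced by $\zeta$;
\item $\Scr{S}_6[g]=[a_\Gamma]$, where $\Gamma$ is any system with
$\zeta[\Gamma]=g$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $R\subseteq S$ be an extension of rings with the same set of local units,
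let $G$ be any group, and let $x\mapsto\Theta_x$ be a homomorphism from $G$ to
the group of invertible $R$-sub-bimodules of $S$. Put
$\Delta=\bigoplus_x\Theta_x$. Then $\Scr{S}_1,\dots,\Scr{S}_6$ are well-defined
homomorphisms of groups, and the sequence \eqref{eq:seven} is exact.
\end{theorem}
\begin{proof}
Put $\Lambda=\Img\Scr{L}\subseteq\Ker a$. By Lemma \ref{lem:cocycle}(i) and
Proposition \ref{prop:row}, we have a commutative diagram of abelian groups with
exact rows
\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix@C=26pt@R=24pt{
1\ar[r] & 1\ar[r]\ar[d] & \Lambda\ar@{=}[r]\ar@{^{(}->}[d]
 & \Lambda\ar[r]\ar[d]^{\zeta} & 1\\
1\ar[r] & C^2/B^2\ar[r]\ar[d]_{\sigma\mapsto(d\sigma)^{-1}}
 & \Scr{Q}\ar[r]^-{\zeta}\ar[d]^{a} & Z^1(G,\Pic_0(R))\ar[r]\ar[d] & 1\\
1\ar[r] & Z^3\ar@{=}[r] & Z^3\ar[r] & 1\ar[r] & 1 }}
\end{equation}
Its three columns are complexes. Read from top to bottom, their homology groups
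are
\[
\bigl(1,\ H^2(G,\U),\ H^3(G,\U)\bigr),\quad
\bigl(1,\ \Scr{B}(\Theta/R),\ Z^3/\Img a\bigr),\quad
\bigl(\Lambda\cap\Ker\zeta,\ \overline{H}^1(G,\Pic_0(R)),\ 1\bigr).
\]
The homology sequence therefore begins
\[
1\to\Lambda\cap\Ker\zeta\to H^2(G,\U)\to\Scr{B}(\Theta/R)
\to\overline{H}^1(G,\Pic_0(R))\to H^3(G,\U).
\]
Its first connecting map sends $[\Theta^\sigma]$ to $[\sigma]$, and the three
maps that follow are $\Scr{S}_4$, $\Scr{S}_5$ and $\Scr{S}_6$.

Finally, $(\zeta\Scr{L}[P])_x=[P][\Theta_x][P]^{-1}[\Theta_x]^{-1}$, so
$\Ker(\zeta\Scr{L})=\Pic_{\Z}(R)^G$. Thus $\Scr{L}$ maps $\Pic_{\Z}(R)^G$ onto
$\Lambda\cap\Ker\zeta$, with kernel $\Ker\Scr{L}$, and its composite with the
first connecting map is $\Scr{S}_3$. Splicing with Proposition \ref{prop:first}
gives \eqref{eq:seven}.
\end{proof}

\end{document}
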